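\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FL}{\mathcal{L}}
\newcommand{\FS}{\mathcal{S}}
\newcommand{\FT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Suppression of thin film growth by mixing: a short proof]
{A short proof of the suppression of epitaxial thin film growth by mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
\partial_t u+v\cdot\nabla u+\Delta^2u=-\nabla\cdot(\abs{\nabla u}^{p-2}\nabla u),
\qquad 2<p<3,
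\]
on the two-dimensional torus, with $v$ incompressible and data in $L^2$. Feng, Hu and Xu proved that the solution is global and converges exponentially to its mean if a combination of the dissipation time and the amplitude of $v$ is small. We derive their theorem from one differential inequality, in which $v$ does not appear. As a result, the condition on the amplitude can be dropped. The local theory is proved in full, and we also give a brief proof of blow-up for data of negative energy when $v=0$.
\end{abstract}

\maketitle

\section{Introduction}

Whether the solutions of a nonlinear parabolic equation are global or blow up can depend on how the medium is stirred. An incompressible flow creates small scales and thereby speeds up dissipation \cite{CKRZ}, and this may be enough to prevent a singularity. Kiselev and Xu \cite{KX} proved this for the Keller--Segel equation. Iyer, Xu and Zlato\v s \cite{IXZ} then showed, for a class of equations, that it suffices for the flow to have a small \emph{dissipation time}. We refer to \cite{FFIT,FM,FHXZ} for the Cahn--Hilliard, Kuramoto--Sivashinsky and non-local semilinear heat equations, and to \cite{MFN} for a survey.

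The subject of this article is a continuum model for the epitaxial growth of a thin film (see \cite{ORS,KSW}), posed on $\T^2=\R^2/\Z^2$ with $2<p<3$:
\begin{equation}\label{e:main}
\partial_tu+v\cdot\nabla u+\Delta^2u=-N(u),\qquad u(0)=u_0,
\end{equation}
where $N(u):=\nabla\cdot F(\nabla u)$ and $F(\xi):=\abs{\xi}^{p-2}\xi$. Here $u$ is the height of the film, $\Delta^2u$ models surface diffusion, $N(u)$ models the upward hopping of atoms, and $v$ is a prescribed divergence-free field. For $v=0$ this is the gradient flow of
\[
E(u):=\frac12\norm{\Delta u}_{L^2}^2-\frac1p\norm{\nabla u}_{L^p}^p,
\]
and solutions can blow up; see \cite{IMO} for $\R^N$ and \cite{FHX} for $\T^2$.

The main theorem of Feng, Hu and Xu \cite[Section 3.2]{FHX} says that mixing prevents this. Let $\tau^*(v)$ be the dissipation time (Definition~\ref{d:tau}), let $v\in L^\infty([0,\infty);W^{1,\infty})$, and let $u_0\in L^2$ have mean zero. For each $\mu>0$ there is a threshold $T_1=T_1(\norm{u_0}_{L^2},\mu,p)>0$ such that, if
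\begin{equation}\label{e:FHX}
\norm{v}_{L^\infty}\,\tau^*(v)^{5/4}+\tau^*(v)^{3/4}\le T_1,
\end{equation}
then the mild solution is global and $\norm{u(t)}_{L^2}\le\beta e^{-\mu t}\norm{u_0}_{L^2}$ for a constant $\beta$. Their proof follows the scheme of \cite{IXZ}. One first bounds the doubling time of $\norm{u}_{L^2}$, and then separates two cases according to the size of the time average of $\norm{\Delta u}_{L^2}^2$. When the average is small, one uses Duhamel's formula for the linear part of \eqref{e:main}. As $N(u)$ is only controlled in $L^1$, this calls for a further comparison of the linear evolution with $e^{-t\Delta^2}$ on $L^1$ data, which is the origin of the factor $\norm{v}_{L^\infty}$ in \eqref{e:FHX}.

We replace all of these steps by one energy estimate. If $\theta$ solves the linear part of \eqref{e:main} with the same data as $u$, then
\[
y:=\norm{\theta}_{L^2}^2+32\norm{u-\theta}_{L^2}^2
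\qquad\text{satisfies}\qquad
y'\le A_p\,y^{1/(3-p)},
\]
with $A_p$ independent of $v$. So $u$ stays close to $\theta$ for a time that does not depend on the flow, and it suffices that $\theta$ lose half of its norm within that time. This proves the theorem of \cite{FHX} under a weaker hypothesis (Theorem~\ref{t:global}).

Several ingredients are borrowed. Estimating the distance to a linear solution by the energy method is a familiar device, used with the pure transport equation in \cite{CKRZ,KX}. The iteration over intervals of length $\tau^*(v)$ comes from \cite{IXZ}. The local theory is a Kato-type contraction \cite{Kato} in the weighted norm of \cite{FM,FHX}, and the blow-up argument is the classical one of Ball \cite{Ball}. Our contribution is the use of the functional $y$, together with a shorter passage from mild solutions to the energy class. No result of \cite{FHX} is used in the proofs.

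Below, $C$ stands for a constant, not always the same, that depends only on $p$ and on the Sobolev indices involved.

\medskip

The rest of the paper has two sections. Section~\ref{s:adv} treats the local theory and then proves the main theorem. Section~\ref{s:blow}, which is not needed for the main theorem, deals with blow-up when $v=0$.

\section{The thin film growth equation with advection}\label{s:adv}

We fix $2<p<3$ and a divergence-free field $v\in L^\infty([0,\infty)\times\T^2)$. The equation conserves the mean and is unchanged when a constant is added to $u$, so we work with functions of mean zero. For $a\in\R$, let $\dot H^a$ be the space of mean-zero distributions with finite norm $\norm{(-\Delta)^{a/2}f}_{L^2}$. We write $L_0^2=\dot H^0$ and $\FL=\Delta^2$. Three standard facts will be used.
\begin{enumerate}
\item[(a)] (Sobolev.) $\dot H^a\subset L^{2/(1-a)}$ for $0\le a<1$, and $\dot H^a\subset C^1$ for $a>2$.
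\item[(b)] (Plancherel.) $\norm{e^{-t\FL}f}_{\dot H^b}\le Ct^{-(b-a)/4}\norm{f}_{\dot H^a}$ for $b\ge a$. Moreover, $e^{-t\FL}f$ belongs to $L^2(0,\infty;\dot H^2)$ if $f\in L^2_0$.
\item[(c)] (Lions--Magenes, see \cite[Chapter III, Lemma 1.2]{Temam}.) If $f\in L^2(0,T;\dot H^2)$ and $\partial_tf\in L^2(0,T;\dot H^{-2})$, then, up to a null set of times, $f\in C([0,T];L^2_0)$, and $\norm{f}_{L^2}^2$ is absolutely continuous with derivative $2\langle\partial_tf,f\rangle$.
\end{enumerate}

\subsection{Local theory for $L^2$ initial data}\label{s:local}

Let $X_T$ be the Banach space of measurable maps $u\colon(0,T]\to\dot H^1$ with
\[
\norm{u}_{X_T}:=\sup_{0<t\le T}t^{1/4}\norm{\nabla u(t)}_{L^2}<\infty,
\]
and put $G(u):=N(u)+v\cdot\nabla u$. The following notion of solution, including the class in which it is unique, is that of \cite{FHX}.

\begin{definition}
A \emph{mild solution} of \eqref{e:main} on $[0,T]$ is a function $u\in X_T\cap C([0,T];L_0^2)$ such that, for $0\le t\le T$,
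\[
u(t)=\FT(u)(t):=e^{-t\FL}u_0-\int_0^te^{-(t-s)\FL}G(u)(s)\,ds.
\]
\end{definition}

\begin{theorem}\label{t:local}
For $u_0\in L^2_0$ there are $T^*\in(0,\infty]$ and a function $u$ on $[0,T^*)$ with the following properties.
\begin{enumerate}
\item[(1)] For each $T<T^*$, $u$ is the unique mild solution on $[0,T]$. It satisfies $u\in L^2(0,T;\dot H^2)$ and $\partial_tu\in L^2(0,T;\dot H^{-2})$, and \eqref{e:main} holds in $\dot H^{-2}$ for a.e.\ $t$.
\item[(2)] If $T^*<\infty$, then $\limsup_{t\nearrow T^*}\norm{u(t)}_{L^2}=\infty$.
\end{enumerate}
If $N$ is replaced by $0$, the same holds with $T^*=\infty$.
\end{theorem}

Both existence and regularity come from the next lemma. Note that the allowed range of $j$ contains $[0,2]$.

\begin{lemma}\label{l:map}
Let $T\le1$ and $\norm{u_1}_{X_T},\norm{u_2}_{X_T}\le R$, and set
\[
M:=(R^{p-2}+\norm{v}_{L^\infty})\norm{u_1-u_2}_{X_T}.
\]
For $0<t\le T$ and $0\le j<5-p$,
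\begin{align}
\norm{G(u_1)(t)-G(u_2)(t)}_{\dot H^{1-p}}&\le CM\,t^{-\frac{p-1}4},\label{e:G}\\
\norm{\FT(u_1)(t)-\FT(u_2)(t)}_{\dot H^j}&\le CM\,t^{\frac{3-p}2-\frac j4}.\label{e:T}
\end{align}
\end{lemma}

We deduce the theorem first and check the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{t:local}]
Take $R\ge2\norm{u_0}_{L^2}$. By \eqref{e:T} with $j=1$, there is $T>0$, depending only on $R$, $\norm{v}_{L^\infty}$ and $p$, such that $\FT$ is $\frac12$-Lipschitz on the closed ball of radius $R$ in $X_T$. Since $xe^{-x^4}\le1$, the function $\FT(0)=e^{-t\FL}u_0$ has norm at most $\norm{u_0}_{L^2}$ in $X_T$. Hence $\FT$ maps the ball into itself and has a unique fixed point $u$ there.

Now take $u_1=u$ and $u_2=0$ in the lemma. The functions $t^{1-p/2}$ and $t^{-(p-1)/4}$ are square integrable on $(0,T)$, because $p<3$. So \eqref{e:T} with $j=2$ and (b) give $u\in L^2(0,T;\dot H^2)$, while \eqref{e:G} gives $G(u)\in L^2(0,T;\dot H^{-2})$. The Fourier coefficients of $u=\FT(u)$ are absolutely continuous in time, and differentiating them yields
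\[
\partial_tu=-\Delta^2u-G(u)\in L^2(0,T;\dot H^{-2}).
\]
By (c), $u\in C([0,T];L^2_0)$, so $u$ is a mild solution.

Any two mild solutions lie in a common ball, so by the contraction estimate they agree on a short initial interval. By the semigroup property, a mild solution restricted to $[t_0,T]$ is a mild solution with datum $u(t_0)$. Restarting at the last time up to which the two solutions agree proves uniqueness. The local solutions therefore patch together into a maximal one. Their existence time is uniform for data bounded in $L^2$, which gives (2), and also gives (1) on every $[0,T]\subset[0,T^*)$. Without $N$, the term $R^{p-2}$ is absent from $M$. The existence time is then independent of the datum, and $T^*=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:map}]
By (a), $\dot H^{p-2}\subset L^{2/(3-p)}$. By duality, the divergence maps $L^{2/(p-1)}$ boundedly into $\dot H^{1-p}$. Since $\abs{F(\xi)-F(\eta)}\le C(\abs{\xi}^{p-2}+\abs{\eta}^{p-2})\abs{\xi-\eta}$, H\"older's inequality gives
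\begin{equation}\label{e:N}
\norm{N(f)-N(g)}_{\dot H^{1-p}}\le C\bigl(\norm{\nabla f}_{L^2}^{p-2}+\norm{\nabla g}_{L^2}^{p-2}\bigr)\norm{\nabla(f-g)}_{L^2}.
\end{equation}
Also $v\cdot\nabla f$ has mean zero, so $\norm{v\cdot\nabla f}_{\dot H^{1-p}}\le\norm{v}_{L^\infty}\norm{\nabla f}_{L^2}$. As $t^{-1/4}\le t^{-(p-1)/4}$ for $t\le1$, we obtain \eqref{e:G}. By (b), the left side of \eqref{e:T} is then at most
\[
CM\int_0^t(t-s)^{-\frac{p-1+j}4}s^{-\frac{p-1}4}\,ds=CM\,t^{\frac{3-p}2-\frac j4}.\qedhere
\]
\end{proof}

\subsection{Global existence under flows of small dissipation time}\label{s:global}

For $f\in L^2_0$, let $\theta(t)=\FS_{s,t}f$ be the solution, given by Theorem~\ref{t:local}, of
\begin{equation}\label{e:linear}
\partial_t\theta+v\cdot\nabla\theta+\Delta^2\theta=0\quad(t>s),\qquad\theta(s)=f.
\end{equation}

\begin{definition}\label{d:tau}
The \emph{dissipation time} of $v$ is
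\[
\tau^*=\tau^*(v):=\inf\bigl\{t\ge0:\ \norm{\FS_{s,s+t}}_{L^2_0\to L^2_0}\le\tfrac12\text{ for all }s\ge0\bigr\}.
\]
\end{definition}

Incompressibility gives $\int_{\T^2}g\,v\cdot\nabla g\,dx=0$ for $g\in\dot H^2$, so by (c) we have $\frac d{dt}\norm{\theta}_{L^2}^2=-2\norm{\Delta\theta}_{L^2}^2$. Thus $\norm{\theta(t)}_{L^2}$ is continuous, non-increasing, and at most $e^{-(2\pi)^4(t-s)}\norm{f}_{L^2}$. It follows that $0<\tau^*<\infty$ and $\norm{\FS_{s,s+\tau^*}f}_{L^2}\le\frac12\norm{f}_{L^2}$. We set
\[
\alpha:=\frac{2(p-2)}{3-p},\qquad\text{so that}\qquad 2+\alpha=\frac2{3-p}.
\]
Here is the main result.

\begin{theorem}\label{t:global}
There is $c_p>0$, depending only on $p$, with the following property. If $u_0\in L^2_0$ and
\begin{equation}\label{e:hyp}
\tau^*(v)\,\norm{u_0}_{L^2}^\alpha\le c_p,
\end{equation}
then the mild solution of \eqref{e:main} is global, and
\[
\norm{u(t)}_{L^2}\le\frac53\exp\Bigl(-\frac t{4\tau^*(v)}\Bigr)\norm{u_0}_{L^2}
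\qquad\text{for all }t\ge0.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(1)] This contains the theorem of \cite{FHX}. Given $\mu>0$, take
\[
T_1:=\min\Bigl\{c_p\norm{u_0}_{L^2}^{-\alpha},\ \frac1{4\mu}\Bigr\}^{3/4}.
\]
Then \eqref{e:FHX} implies both \eqref{e:hyp} and $4\mu\tau^*\le1$. Hence $\norm{u(t)}_{L^2}\le\beta e^{-\mu t}\norm{u_0}_{L^2}$ with $\beta=5/3$. The explicit threshold in \cite{FHX} is a minimum of three terms, two of which are the ones above up to constant factors.
\item[(2)] Any family of flows with $\tau^*\to0$ suppresses blow-up, whatever its amplitude. This includes the accelerated weakly mixing flows of \cite{FFIT}. In \cite{FHX}, condition \eqref{e:FHX} is verified for strongly mixing flows whose rate function satisfies $t^4h(t)\to0$.
\end{enumerate}
\end{remark}

The theorem rests on one lemma, which holds for every flow $v$.

\begin{lemma}\label{l:key}
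There is $c_p>0$, depending only on $p$, such that if $0\le s<T^*$, $B>0$ and $\norm{u(s)}_{L^2}\le B$, then
\[
\norm{u(t)-\FS_{s,t}u(s)}_{L^2}\le\frac B4
\qquad\text{for all }t\in[s,\,s+c_pB^{-\alpha}]\cap[0,T^*).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:global}]
We may assume $u_0\ne0$. Put $B_n:=(3/4)^n\norm{u_0}_{L^2}$. Suppose that $n\tau^*<T^*$ and $\norm{u(n\tau^*)}_{L^2}\le B_n$, as is the case for $n=0$. By \eqref{e:hyp} we have $\tau^*\le c_pB_n^{-\alpha}$, so Lemma~\ref{l:key} gives
\[
\norm{u(t)}_{L^2}\le\norm{\FS_{n\tau^*,t}\,u(n\tau^*)}_{L^2}+\tfrac14B_n\le\tfrac54B_n
\]
for $t\in[n\tau^*,(n+1)\tau^*]\cap[0,T^*)$. By Theorem~\ref{t:local}(2), $(n+1)\tau^*<T^*$. At $t=(n+1)\tau^*$ the linear term is at most $\frac12B_n$, so $\norm{u((n+1)\tau^*)}_{L^2}\le B_{n+1}$. By induction, $T^*=\infty$ and these bounds hold for all $n$. Finally $\frac34\le e^{-1/4}$, so for $t\in[n\tau^*,(n+1)\tau^*]$,
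\[
\norm{u(t)}_{L^2}\le\tfrac53\bigl(\tfrac34\bigr)^{n+1}\norm{u_0}_{L^2}\le\tfrac53e^{-t/(4\tau^*)}\norm{u_0}_{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
Let $\theta(t):=\FS_{s,t}u(s)$ and $w:=u-\theta$, so that
\[
\partial_tw+v\cdot\nabla w+\Delta^2w=-\nabla\cdot F(\nabla u),\qquad w(s)=0.
\]
By Theorem~\ref{t:local}(1), fact (c) applies to $\theta$ and $w$. The transport terms drop out of both energy identities, and $y:=\norm{\theta}_{L^2}^2+32\norm{w}_{L^2}^2$ satisfies, for a.e.\ $t$,
\[
y'+2\norm{\Delta\theta}_{L^2}^2+64\norm{\Delta w}_{L^2}^2
=64\int_{\T^2}F(\nabla u)\cdot\nabla w\,dx
\le256\bigl(\norm{\nabla\theta}_{L^p}^p+\norm{\nabla w}_{L^p}^p\bigr).
\]
Here we used $\abs{\nabla u}^{p-1}\abs{\nabla w}\le(\abs{\nabla\theta}+\abs{\nabla w})^p\le4(\abs{\nabla\theta}^p+\abs{\nabla w}^p)$. For $f\in\dot H^2$, fact (a), interpolation and Young's inequality give
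\[
256\norm{\nabla f}_{L^p}^p\le C\norm{f}_{\dot H^{2-2/p}}^p
\le C\norm{f}_{L^2}\norm{\Delta f}_{L^2}^{p-1}
\le2\norm{\Delta f}_{L^2}^2+C\norm{f}_{L^2}^{2+\alpha}.
\]
Taking $f=\theta$ and $f=w$, we conclude that
\[
y'\le A_p\,y^{1+\alpha/2},\qquad y(s)\le B^2,
\]
where $A_p>0$ depends only on $p$. As long as $y\le2B^2$, we have $y'\le B^{2+\alpha}/c_p$ with $c_p:=2^{-1-\alpha/2}A_p^{-1}$. So $y$ needs time at least $c_pB^{-\alpha}$ to reach $2B^2$. On the stated interval, therefore, $32\norm{w}_{L^2}^2\le y\le2B^2$.
\end{proof}

\section{Finite time blow-up without advection}\label{s:blow}

In this section $v=0$. We recover the complementary results of \cite[Section 4]{FHX}, which show that the flow is needed in Theorem~\ref{t:global}.

\begin{theorem}\label{t:blow}
Let $u_0\in\dot H^2$ with $E(u_0)<0$. Then $T^*<\infty$, and
\[
\norm{u(t)}_{L^2}\ge\Bigl(\frac{c_p}{T^*-t}\Bigr)^{\frac{3-p}{2(p-2)}}
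\qquad\text{for }0\le t<T^*.
\]
\end{theorem}

The only additional ingredient is that the energy does not increase.

\begin{lemma}\label{l:energy}
If $u_0\in\dot H^2$, then $E(u(t))\le E(u_0)$ for $0\le t<T^*$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:blow}]
By (c), Lemma~\ref{l:energy}, and the inequalities $\norm{\nabla u}_{L^p}\ge\norm{\nabla u}_{L^2}\ge\norm{u}_{L^2}$,
\[
\frac12\frac d{dt}\norm{u}_{L^2}^2=-2E(u)+\Bigl(1-\frac2p\Bigr)\norm{\nabla u}_{L^p}^p
\ge\Bigl(1-\frac2p\Bigr)\norm{u}_{L^2}^p.
\]
Since $u_0\ne0$ and $p>2$, this forces $T^*<\infty$, and $u(t)\ne0$ for all $t<T^*$. If $T^*-t\le c_p\norm{u(t)}_{L^2}^{-\alpha}$ for some $t$, then Lemma~\ref{l:key} bounds $\norm{u}_{L^2}$ on $[t,T^*)$. This contradicts Theorem~\ref{t:local}(2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:energy}]
Fix $j\in(2,5-p)$ and $0<\varepsilon<T<T^*$. By (b) and \eqref{e:T}, applied on local existence intervals, $u$ is bounded in $\dot H^j$ on $[\varepsilon,T]$. Since $\dot H^j\subset C^1\cap H^2$ and $F\in C^1$, the map $N\colon\dot H^j\to L^2$ is continuous, and bounded on bounded sets. Let $P_n$ be the projection onto the frequencies $\abs{k}\le n$, and let $u_n:=P_nu$. By dominated convergence, $N(u_n)\to N(u)$ in $L^2([\varepsilon,T]\times\T^2)$. As $\partial_tu_n=-\Delta^2u_n-P_nN(u)$, we have
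\begin{align*}
\frac d{dt}E(u_n)&=\langle\Delta^2u_n+N(u_n),\partial_tu_n\rangle\\
&=-\norm{\partial_tu_n}_{L^2}^2+\langle N(u_n)-N(u),\partial_tu_n\rangle
\le\tfrac14\norm{N(u_n)-N(u)}_{L^2}^2.
\end{align*}
The energy is continuous on $\dot H^2$, so integrating and letting $n\to\infty$ gives $E(u(T))\le E(u(\varepsilon))$.

It remains to see that $u(\varepsilon)\to u_0$ in $\dot H^2$ as $\varepsilon\to0$. For small $t$, the contraction estimate gives $\norm{u}_{X_t}\le2\norm{\FT(0)}_{X_t}\le2t^{1/4}\norm{\nabla u_0}_{L^2}$, and hence $\norm{\nabla u(t)}_{L^2}\le2\norm{\nabla u_0}_{L^2}$. By \eqref{e:N} and (b),
\[
\norm{u(\varepsilon)-e^{-\varepsilon\FL}u_0}_{\dot H^2}
\le C\norm{\nabla u_0}_{L^2}^{p-1}\int_0^\varepsilon(\varepsilon-s)^{-\frac{p+1}4}\,ds\longrightarrow0.
\]
Since $e^{-\varepsilon\FL}u_0\to u_0$ in $\dot H^2$, the lemma follows.
\end{proof}

\begin{remark}
In \cite{FHX}, blow-up is stated for $u_0\in H^2\cap W^{1,\infty}$ and for mild solutions with bounded gradient. After its mean is subtracted, such a solution lies in $X_T$, so it coincides with $u$. The two lifespans agree, because $u$ is locally bounded in $\dot H^j\subset C^1$ on $(0,T^*)$. Restoring the mean does not change the energy and can only increase the $L^2$ norm.
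\end{remark}

\end{document}
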